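\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\tM}{\widetilde M}
\newcommand{\DI}{\mathrm{DI}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Bundles on the projective line and singular matrices]{Bundles on the projective line and singular matrices in positive characteristic}
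\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The set of singular $m\times n$ matrices over $\F_q((t^{-1}))$ is shown to have Hausdorff and packing dimension $mn-\frac{mn}{m+n}$, for $(m,n)\neq(1,1)$. This is a case of a closed formula for the dimension of the divergent trajectories of any diagonal flow on $G(\F_q((t^{-1})))/G(\F_q[t])$, where $G$ is split simple of rank at least two. We also determine the dimension of the set of $\epsilon$-Dirichlet improvable matrices for every $\epsilon$; it is the base $q$ logarithm of an algebraic number. The proofs rest on an exact count of Hecke modifications of bundles on the projective line.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
A real matrix is singular if Dirichlet's approximation theorem for it can be improved by an arbitrarily small factor. By Dani \cite{Da85}, such matrices correspond to divergent trajectories of a diagonal flow on the space of lattices. The Hausdorff dimension of singular vectors was found by Cheung \cite{Ch11} and Cheung--Chevallier \cite{CC16}. For $m\times n$ matrices, the upper bound $mn-\frac{mn}{m+n}$ is due to Kadyrov--Kleinbock--Lindenstrauss--Margulis \cite{KKLM}, and Das--Fishman--Simmons--Urba\'nski \cite{DFSU} proved that it is attained. Solan \cite{So21} treated all diagonal flows on the space of real lattices, using a metric adapted to the flow. For the entropy in the cusp of these flows, see Mor \cite{Mor}.

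Less is known in positive characteristic. Bang--Kim--Lim \cite{BKL} proved the same upper bound over global function fields of class number one. Aranov--Kim \cite{AK25} showed that singular vectors in $\F_q((t^{-1}))^d$, $d\ge2$, have dimension $\frac{d^2}{d+1}$. They also estimated the dimension of the $\epsilon$-Dirichlet improvable vectors for small $\epsilon$, and pointed out that determining it for arbitrary $\epsilon$ is open, both there and over $\R$.

\subsection{}
Our aim is to settle both problems over $K=\F_q((t^{-1}))$, for matrices of any size. Normalize $|t|=q$ and use the sup norm. For $0<\epsilon<1$, let $\DI_{m,n}(\epsilon)$ be the set of $m\times n$ matrices $A$ over $K$ such that, for all large integers $k$, the system
\begin{equation}\label{eq:DI}
\|Ab+b'\|\le\epsilon q^{-nk},\qquad \|b\|\le \epsilon q^{mk}
\end{equation}
has a nonzero solution $(b',b)\in\F_q[t]^m\times\F_q[t]^n$. The matrix $A$ is \emph{singular} if it lies in every $\DI_{m,n}(\epsilon)$.

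\begin{mainthm}[Corollary~\ref{cor:matrices}]\label{A}
For $(m,n)\ne(1,1)$, the singular $m\times n$ matrices over $K$ form a set of Hausdorff and packing dimension $mn-\frac{mn}{m+n}$. For $n\ge2$, the singular symmetric $n\times n$ matrices form a set of Hausdorff and packing dimension $n^2/2$.
\end{mainthm}

\subsection{}
Let $G$ be a split simple group over $\F_q$ of rank $r\ge2$, with Weyl group $W$, fundamental weights $\varpi_i$ and Weyl vector $\rho$. Let $\lambda\neq0$ be a dominant cocharacter. Then $a=\lambda(t)$ acts on $X=G(K)/G(\F_q[t])$. We measure the horospherical subgroup expanded by $a$ in the metric adapted to $a$, in which its dimension is $h=2\rho(\lambda)$; see \S\ref{ss:notation}.

\begin{mainthm}[Theorem~\ref{thm:div}, Lemma~\ref{lem:cases}]\label{B}
In this subgroup, the points with divergent trajectory, and the points whose trajectory diverges on average, form sets of Hausdorff and packing dimension
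\begin{equation}\label{eq:hinf}
h_\infty=\rho(\lambda)+\max_{1\le i\le r}\ \min_{\sigma\in\R}\ \max_{w\in W}\ (\sigma\varpi_i-\rho)(w\lambda).
\end{equation}
If $-\lambda\in W\lambda$, then $h_\infty=\frac12(h+h')$, where $h'$ is the largest value of $\sum_{\beta\in\Psi}\max(\beta(\lambda),0)$ over the root systems $\Psi$ of the proper Levi subgroups containing the maximal torus.
\end{mainthm}

A point of $X$ determines a $G$-bundle on $\mathbb P^1$ with a flag at infinity, and $a$ acts by Hecke modifications. For vector bundles, counts of such modifications are structure constants of the Hall algebra of the projective line \cite{Ka97,BK01}. We use them as transition numbers of a Markov chain, which we describe by weighted polygonal paths. The rule for the weights is a form of the folding algorithm of \cite{De85,GL05,PRS09}.

The upper bound combines an $\ell^2$ estimate with height functions in the style of \cite{EMM98,KKLM}. For the lower bound one has to pass from one excursion into the cusp to the next without returning to a fixed compact set. We observe that paths can be dilated, as in the path model of \cite{KM08}, and that in rank at least two they miss the origin. Any connecting path can therefore be pushed arbitrarily far into the cusp.

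\subsection{}
The chain has infinitely many states, but its Green functions turn out to be rational. This gives exact answers for a fixed $\epsilon$.

\begin{mainthm}[Theorem~\ref{thm:exact}, Corollary~\ref{cor:DI}]\label{C}
For $(m,n)\neq(1,1)$ and $0<\epsilon<1$, the set $\DI_{m,n}(\epsilon)$ has Hausdorff and packing dimension $\frac1{m+n}\log_q\varrho$. Here $\varrho$ is algebraic: $\varrho^{-1}$ is the least modulus of a pole of the inverse of an explicit finite matrix of rational functions. For example, if $d\ge2$, then
\[
\dim_H\DI_{d,1}(q^{-1})=d+\frac1{d+1}\log_q\Big(1-\prod_{i=1}^d(1-q^{-i})\Big).
\]
\end{mainthm}

The Green functions are expressed through a $q$-analogue of Kostant's partition function. The formula is of Gindikin--Karpelevich type and is close to Opdam's formula for the trace of an affine Hecke algebra \cite{Op03}. We derive it directly from the paths.

\subsection{}
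Two natural extensions are not treated here. One is to curves of positive genus, where bundles no longer split. The other is to the usual metric when $a$ does not expand conformally. In Theorems~\ref{A} and \ref{C} the expansion is conformal and the metric is the usual one.

\subsection{}
Section~\ref{sec:paths} sets up the Markov chain. We prove the upper bound in Section~\ref{sec:upper}, and Theorems~\ref{A} and \ref{B} in Section~\ref{sec:lower}. Section~\ref{sec:exact} is devoted to Theorem~\ref{C}.

\section{Hecke modifications and paths}\label{sec:paths}

In this section, we code the flow by a Markov chain on the cocharacter lattice and establish its recurrence.

\subsection{Notation}\label{ss:notation}
The group $G$ may be of any isogeny type. Fix a split maximal torus $T$, with roots $\Phi\supset\Phi^+$, simple roots $\alpha_i$ and root subgroups $u_\alpha$. We write

$\triangleright$ $\cO=\F_q[[t^{-1}]]$ and $\Gamma=G(\F_q[t])$,

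$\triangleright$ $Y$ for the cocharacter lattice, $Q^\vee$ for the coroot lattice, and $t^x=x(t)$ for $x\in Y$,

$\triangleright$ $\Phi_\lambda=\{\beta\in\Phi\mid\beta(\lambda)>0\}$, so that $h=\sum_{\beta\in\Phi_\lambda}\beta(\lambda)$,

$\triangleright$ $U$ and $U^+$ for the unipotent groups with roots $\Phi_\lambda$ and $\Phi^+$.

\noindent
We identify $V=Y\otimes\R$ with its dual by a rational $W$-invariant inner product. The coroots of $\Phi_\lambda$ generate $Q^\vee$, as one sees by summing simple coroots along paths in the Dynkin diagram.

The subgroup $U_k=a^{-k}U(\cO)a^k$ has index $q^{kh}$ in $U(\cO)$. Give $U(\cO)$ the ultrametric whose balls of diameter $q^{-k}$ are the cosets $U_ku$. If $\beta(\lambda)=c$ for all $\beta\in\Phi_\lambda$, then $U$ is a vector group, and dimensions in its usual metric are obtained from ours by dividing by $c$.

\subsection{Crossing a wall}
A \emph{wall} is a hyperplane $\{\beta=j\}$ with $\beta\in\Phi^+$ and $j\in\Z$. A point $z\in V$ is \emph{regular} if it lies on no wall. For such $z$, let $I_z$ be the Iwahori subgroup generated by $T(\cO)$ and all $u_\alpha(f)$ with $|f|<q^{\alpha(z)}$. Then $t^xI_zt^{-x}=I_{z+x}$. The Birkhoff decomposition (see, e.g., \cite{Fa03}) reads
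\[
X=\bigsqcup_{x\in Y}I_z\,t^x\,\Gamma/\Gamma .
\]
The pieces are compact and open. A point in the piece labelled by $x$ is said to have \emph{index $x$ at level $z$}.

Put $U^+_z=U^+(K)\cap I_z$. For regular points, write $z\ge z'$ if $\lfloor\beta(z)\rfloor\ge\lfloor\beta(z')\rfloor$ for all $\beta\in\Phi^+$. In that case $U^+_{z'}\subset U^+_z$.

\begin{lemma}\label{lem:wall}
Let $z\ge z'$, and let $g\in X$ have index $x$ at level $z$. The number $M_{z,z'}(x,x')$ of cosets $U^+_{z'}u\subset U^+_z$ such that $ug$ has index $x'$ at level $z'$ is independent of $g$. We have $M_{z,z''}=M_{z,z'}M_{z',z''}$ for $z\ge z'\ge z''$.

Suppose that $\{\beta=j\}$ is the only wall between $z$ and $z'$, and put $k=\beta(x)-j$. If $k\le0$, all $q$ cosets give the index $x$. If $k\ge1$, one coset gives $x$, and the other $q-1$ give $x-k\beta^\vee$.
\end{lemma}

\begin{proof}
Consider first a single wall. The elements $u_\beta(ct^j)$, $c\in\F_q$, represent both $U^+_{z'}\backslash U^+_z$ and $(I_z\cap I_{z'})\backslash I_z$. Right multiplication by $I_z$ permutes the latter cosets, so we may assume $g=t^x\Gamma$. This point is fixed by $u_\alpha(ct^l)$ whenever $l\ge\alpha(x)$, which settles the case $k\le0$.

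Let $k\ge1$ and $f=ct^j\neq0$. A computation in $\SL_2$ gives
\[
u_\beta(f)=u_{-\beta}(f^{-1})\,\beta^\vee(f)\,\dot s_\beta\,u_{-\beta}(f^{-1}),
\]
where $\dot s_\beta\in G(\F_q)$ represents the reflection $s_\beta$. The first factor lies in $I_{z'}$ and the last one fixes $g$. So the new index is $j\beta^\vee+s_\beta x=x-k\beta^\vee$.

The general assertions follow by crossing the walls between $z$ and $z'$ one at a time.
\end{proof}

\subsection{Paths}
Fix a rational point $o\in V$ with $0<\beta(o)<1$ for all $\beta\in\Phi^+$. We take it so small that $0$ is the unique point of $Y$ nearest to $o$. We also require that no point of $o+\R\lambda$ lies on two walls. For this it suffices that $\gamma(\lambda)\beta(o)-\beta(\lambda)\gamma(o)\notin\Z$ for distinct $\beta,\gamma\in\Phi_\lambda$. Since $r\ge2$, the line $o+\R\lambda$ then misses $Y$, and
\begin{equation}\label{eq:c0}
c_0:=\operatorname{dist}(0,\,Y-o+\R\lambda)>0 .
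\end{equation}

The \emph{state} of $u\in U(\cO)$ at time $k$ is the index of $a^ku\Gamma$ at level $o$. It equals $k\lambda$ plus the index of $u\Gamma$ at level $o-k\lambda$. The state at time $0$ is $0$, and the trajectory diverges if and only if the state tends to infinity. Put $M(x,y)=M_{o,o-\lambda}(x,y-\lambda)$. The cosets $U^+_{o-k\lambda}\backslash U^+_o$ are naturally identified with $U_k\backslash U(\cO)$. Hence Lemma~\ref{lem:wall} shows:
\begin{equation}\label{eq:markov}
\parbox{0.8\textwidth}{a coset of $U_k$ with state $x$ at time $k$ contains exactly $M(x,y)$ cosets of $U_{k+1}$ with state $y$ at time $k+1$.}
\end{equation}

It is convenient to follow the point $\xi=x-z$, where $x$ is the index at the moving level $z=o-\tau\lambda$. A \emph{path} is a function $\xi(\tau)$ on an interval $[0,n]$, $n\in\Z_{\ge0}$, subject to the following rules. It starts in $Y-o$ and moves with velocity $\lambda$. Whenever $\beta(\xi)$ is an integer $k\ge1$ for some $\beta\in\Phi_\lambda$, it may jump to $s_\beta\xi=\xi-k\beta^\vee$.

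We always have $\xi(\tau)\in Y-o+\tau\lambda$. So the times at which $\beta(\xi)$ is an integer, called \emph{$\beta$-moments}, are the same for all paths. There are $\beta(\lambda)$ of them per unit of time, and moments of distinct roots never coincide. The \emph{weight} of a path is a product with one factor for each moment:
\[
q\ \text{ if }\beta(\xi)\le0,\qquad 1\ \text{ if }\beta(\xi)\ge1\text{ and there is no jump},\qquad q-1\ \text{ for a jump}.
\]
By Lemma~\ref{lem:wall}, $M^n(x,y)$ is the total weight of the paths of duration $n$ from $x-o$ to $y-o$.

\subsection{Recurrence}
Fix $D\ge1$ such that $Do$ and all $D\varpi_i$ lie in $Q^\vee$. For $p\in W\varpi_i$, put $\Phi_p=\{\beta\in\Phi\mid\beta(p)=0\}$.

Let $\Psi$ be $\Phi$ or some $\Phi_p$. We define \emph{$\Psi$-paths} and their weights as above, using only the roots of $\Psi\cap\Phi_\lambda$. Dividing each factor by $q$ turns the weights into the transition probabilities of a Markov chain. We regard it as a chain on $Y$ if $\Psi=\Phi$, and on $Y/\Z Dp$ if $\Psi=\Phi_p$. Put
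\[
\ell_\Psi(\xi)=\sum_{\beta\in\Psi\cap\Phi^+}\lfloor|\beta(\xi)|\rfloor,\qquad \ell=\ell_\Phi .
\]

\begin{lemma}\label{lem:rec}
In each of these chains every state is recurrent. For $\Psi=\Phi$, the communicating class of $0$ is $Y_0:=Q^\vee+\Z\lambda$.
\end{lemma}

\begin{proof}
The positive function $q^{-\ell_\Psi(x-o)}$ is summable over the state space. We show that it is stationary by considering a single $\beta$-moment. Nothing changes at points with $\beta(\xi)=0$. The remaining points form pairs $\xi$, $s_\beta\xi$ with $\beta(\xi)\ge1$. If $l=\ell_\Psi(\xi)$, the values of $\ell_\Psi$ on such a pair are
\begin{equation}\label{eq:ell}
(l-1,\,l)\ \text{ just before the moment},\qquad (l,\,l-1)\ \text{ just after it}.
\end{equation}
Stationarity amounts to $q^{1-l}\cdot\frac1q=q^{-l}$ and $q^{1-l}\cdot\frac{q-1}q+q^{-l}=q^{1-l}$. So all states are recurrent, and accessibility is a symmetric relation.

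Let $\Psi=\Phi$. Paths without jumps show that $x$ communicates with $x+\lambda$. Paths with one jump then show that $x$ communicates with $x-k\beta^\vee$, for $\beta\in\Phi_\lambda$ and all large $k$. Applying this to $x-\beta^\vee$ as well, we find that $x$ communicates with $x-\beta^\vee$. These coroots generate $Q^\vee$, and no path leaves $Y_0$.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section, we bound the weight of the paths that stay mostly in the cusp. The result is the following, with $h_\infty$ as in \eqref{eq:hinf}.

\begin{proposition}\label{prop:upper}
For every $\eta>0$ there are $L\ge1$, $\delta>0$ and a finite set $B\subset Y$ with the following property. Consider the paths of duration $nL$ from $x-o$ for which at most $\delta n$ of the states at times $0,L,\dots,(n-1)L$ lie in $B$. Their total weight is at most $C_x\,q^{(h_\infty+\eta)nL}$, where $C_x$ does not depend on $n$.
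\end{proposition}

\subsection{The functions $E_i$}
For $p\in W\varpi_i$, $\nu\in V$ and $\sigma\in\R$, put
\begin{gather*}
e(p)=\sum_{\beta\in\Phi_\lambda,\ \beta(p)\le0}\beta(\lambda),\qquad h_p=\sum_{\beta\in\Phi_\lambda\cap\Phi_p}\beta(\lambda),\\
\psi(\nu)=\max_{w\in W}\,-(w\nu,\lambda),\qquad E_i(\sigma)=\tfrac h2+\psi(\rho-\sigma\varpi_i).
\end{gather*}
The function $\psi$ is convex and $W$-invariant, and $h_\infty=\max_i\min_\sigma E_i(\sigma)$. For $w\in W$ we have
\begin{equation}\label{eq:e}
\tfrac h2-(w\rho,\lambda)=\sum_{\beta\in\Phi_\lambda\cap(-w\Phi^+)}\beta(\lambda)\ \le\ e(w\varpi_i).
\end{equation}
Given $p$, equality holds for some $w$ with $w\varpi_i=p$: choose $w$ so that $\lambda$ is antidominant for $w\Phi^+\cap\Phi_p$. Consequently
\begin{equation}\label{eq:E}
E_i(\sigma)=\max_{p\in W\varpi_i}\big(e(p)+\sigma(p,\lambda)\big).
\end{equation}

Let $\rho_i$ be the half sum of the positive roots in $\Phi_{\varpi_i}$. It is the orthogonal projection of $\rho$ along $\varpi_i$. We have $\psi(\rho_i)=\frac12\max_{p\in W\varpi_i}h_p$, and so $h'=2\max_i\psi(\rho_i)$.

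\subsection{Paths deep in the cusp}
Let $\xi^+$ be the dominant element of $W\xi$, and put $\varphi_i(\xi)=(\varpi_i,\xi^+)$. Along a path, $\xi^+$ is continuous and $|\lambda|$-Lipschitz. Let $\Omega_i$ be the set of $x\in Y$ with $\alpha_i((x-o)^+)>|\alpha_i||\lambda|L$.

\begin{lemma}\label{lem:local}
There is a constant $C$ such that the following hold for all $L\ge2$.
\begin{enumerate}
\item For $x\in\Omega_i$ and $\sigma\in\R$,
\[
\sum_yM^L(x,y)\,q^{\sigma\varphi_i(y-o)}\le L^Cq^{LE_i(\sigma)}\,q^{\sigma\varphi_i(x-o)}.
\]
\item The operator $1_{\Omega_i}M^L$ on $\ell^2(Y,q^{-\ell(x-o)})$ has norm at most $L^Cq^{L(h+h')/2}$. The operator $M$ has norm at most $q^h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a path of duration $L$ whose initial state is in $\Omega_i$, we have $\alpha_i(\xi^+)>0$. Writing $\xi=w\xi^+$, the vector $p=w\varpi_i$ is therefore well defined and is constant between jumps. If $\beta(p)\ne0$, then $\beta(\xi)$ is nonzero and has the sign of $\beta(p)$.

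A jump at a $\beta$-moment replaces $p$ by $s_\beta p$ and requires $\beta(p)\ge0$. So it either fixes $p$ or strictly decreases $(p,\lambda)$. Thus $p$ changes fewer than $|W|$ times. The number of possible functions $\tau\mapsto p(\tau)$ is then polynomial in $L$, and it suffices to treat the paths with one given function.

(1) At a $\beta$-moment, the total weight of the available choices is $q$ if $\beta(p)\le0$. If $\beta(p)>0$, it is $1$, or $q-1$ when $p$ changes. So a time interval of length $\tau$ on which $p$ is constant contributes at most $q^{e(p)\tau+O(1)}$. Over this interval $\varphi_i$ increases by $(p,\lambda)\tau$. Now apply \eqref{eq:E}.

(2) Conjugating by $q^{\ell/2}$, we pass to unweighted $\ell^2$ spaces. By \eqref{eq:ell}, the operator of one $\beta$-moment becomes a direct sum of scalars $q$, at the points with $\beta(\xi)=0$, and of blocks
\[
\begin{pmatrix}q^{1/2}&q-1\\0&q^{1/2}\end{pmatrix}.
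\]
Such a block has singular values $q$ and $1$, so each moment has norm at most $q$. All entries are nonnegative, so discarding some of them does not increase norms. If $\beta(p)\neq0$ and $p$ does not change, only the entries $q^{1/2}$ occur. An interval of length $\tau$ with constant $p$ thus has norm at most $q^{\tau(h+h_p)/2+O(1)}$.
\end{proof}

\subsection{Two criteria}
The local estimates can be glued under either condition of the next lemma.

\begin{lemma}\label{lem:cases}
At least one of the following holds.
\begin{itemize}
\item[(a)] $h_\infty=\frac12(h+h')$.
\item[(b)] There are $\sigma_i>0$ such that $E_i(\sigma_i)\le h_\infty$ for all $i$, and $\sum_i\sigma_i^{-1}\alpha_i^\vee$ is dominant.
\end{itemize}
More precisely, {\rm(a)} holds if $-\lambda\in W\lambda$ or $G$ has type $D_r$ with $r\ge4$, and {\rm(b)} holds in types $A$ and $E_6$. In type $A_{N-1}$, with $\lambda=(\lambda_1,\dots,\lambda_N)$ and $\sum_j\lambda_j=0$, we have $h_\infty=h-\kappa$, where $\kappa=\sum_j\max(\lambda_j,0)$.
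\end{lemma}

\begin{proof}
Since $-1\in W$ outside types $A$, $D_{\rm odd}$ and $E_6$, the listed cases are exhaustive. Let $w_0$ be the longest element of $W$, and define $i^*$ by $\varpi_{i^*}=-w_0\varpi_i$. The longest element of the stabilizer of $\varpi_i$ sends $\rho_i+\theta\varpi_i$ to $-\rho_i+\theta\varpi_i$. Hence
\begin{equation}\label{eq:flip}
\rho_i+\theta\varpi_i\ \text{ is $W$-conjugate to }\ -(\rho_i-\theta\varpi_i)\ \text{ and to }\ \rho_{i^*}-\theta\varpi_{i^*}.
\end{equation}
If $-\lambda\in W\lambda$ or $i=i^*$, the convex function $\theta\mapsto\psi(\rho_i+\theta\varpi_i)$ is therefore even, and $\min E_i=\frac h2+\psi(\rho_i)$. This gives (a) when $-\lambda\in W\lambda$.

\smallskip
\emph{Type $D_{2k+1}$, $k\ge2$.} Only the two spin nodes have $i\ne i^*$. For them, the coordinates of $\rho_i$ have absolute values $k,k,\dots,1,1,0$. The partial sums of this sequence are bounded by those of $2k-1,2k-2,\dots,1,0,0$, which lists the coordinates of $\rho_1$. The orbit $W\rho_1$ contains all signed permutations of $\rho_1$, so its convex hull contains $\rho_i$. Thus $\max_i\psi(\rho_i)$ is attained at a node with $i=i^*$, and (a) follows.

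\smallskip
\emph{Type $A_{N-1}$.} For $S\subset\{1,\dots,N\}$, put $\lambda(S)=\sum_{i\in S}\lambda_i$ and $c(S)=\sum_{i\in S,\,j\notin S}\max(\lambda_i-\lambda_j,0)$. By \eqref{eq:E},
\[
E_k(\sigma)=h-\min_{|S|=k}\big(c(S)-\sigma\lambda(S)\big).
\]
We claim that for any subset $J$ with $|J|=n\ge k=|S|$,
\begin{equation}\label{eq:typeA}
c(S)\ge\tfrac nk\lambda(S)-\lambda(J).
\end{equation}
This is clear if $S=J$. Otherwise put $\theta_i=\frac nk-1_J(i)$ for $i\in S$. These numbers lie in $[0,|J\setminus S|]$, because $\frac nk\le n-k+1$, and their sum is $|J\setminus S|$. So
\[
c(S)\ge\sum_{i\in S,\ j\in J\setminus S}\frac{\theta_i}{|J\setminus S|}(\lambda_i-\lambda_j)=\tfrac nk\lambda(S)-\lambda(J).
\]

Take $J=\{j\mid\lambda_j\le0\}$. Then \eqref{eq:typeA} gives $E_k(n/k)\le h-\kappa$ for $k\le n$. Applied to $-\lambda$ and the complements of $S$ and $J$, it gives $E_k(\frac{N-n}{N-k})\le h-\kappa$ for $k\ge n$. The reciprocals $\min(\frac kn,\frac{N-k}{N-n})$ of these arguments are concave in $k$ and vanish at $k=0,N$. This is the required dominance.

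Finally, $c(\{i\})$ is the value at $\lambda_i$ of the function $y\mapsto\sum_j\max(y-\lambda_j,0)$. This function is affine between the largest $\lambda_j\le0$ and the least $\lambda_j>0$, and equals $\kappa$ at $0$. Hence $E_1(\sigma)\ge h-\kappa$ for all $\sigma$. So $h_\infty=h-\kappa$, and (b) holds.

\smallskip
\emph{Type $E_6$.} Use Bourbaki's numbering and $|\alpha_i|^2=2$, and write vectors in the basis of simple roots. Then
\[
\rho=(8,11,15,21,15,8),\qquad |\rho|^2=78,\qquad (|\varpi_j|^2)_j=(\tfrac43,2,\tfrac{10}3,6,\tfrac{10}3,\tfrac43).
\]
Since $\psi(\nu)=(\nu^+,-w_0\lambda)$, the value $\psi(\nu)$ is nondecreasing in each coordinate of $\nu^+$. The vector $\nu(\sigma)=(\rho-\sigma\varpi_1)^+$ is affine between consecutive integers. Applying simple reflections gives
\begin{align*}
\nu(4)&=\varpi_1+\varpi_3+\varpi_4+\varpi_6=(\tfrac{17}3,7,\tfrac{31}3,14,\tfrac{29}3,\tfrac{16}3),\\
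\nu(5)&=\varpi_1+\varpi_2+\varpi_3+\varpi_5=(\tfrac{16}3,7,\tfrac{29}3,13,\tfrac{28}3,\tfrac{14}3),\\
\nu(6)&=\varpi_1+\varpi_2+\varpi_4+\varpi_6=(5,7,9,13,9,5).
\end{align*}
By \eqref{eq:flip}, $\nu(12-\sigma)=-w_0\nu(\sigma)$ and $E_6(12-\sigma)=E_1(\sigma)$. We get $E_1(4)\ge E_1(5)$ and $E_1(8)\ge E_1(7)$. As $E_1$ is convex, and affine on $[4,5]$ and $[7,8]$, it has a minimizer $\sigma_1\in[5,7]$. Coordinatewise,
\[
\nu(\sigma_1)\ge b:=(\tfrac{14}3,7,9,13,9,\tfrac{14}3).
\]

Put $u=1/\sigma_1$ and $v=1/(12-\sigma_1)$, and define
\[
(\sigma_i^{-1})_i=\big(u,\ \tfrac{u+v}2,\ u+\tfrac v2,\ u+v,\ v+\tfrac u2,\ v\big).
\]
This vector equals $(u-\frac v2)\varpi_1+(v-\frac u2)\varpi_6$, so it is dominant. We have $E_6(\sigma_6)=E_1(\sigma_1)\le h_\infty$. It remains to compare $(\rho-\sigma_i\varpi_i)^+$ with $b$ for $2\le i\le5$. One checks that
\[
\sigma_2\in[5,6],\qquad \sigma_3,\sigma_5\in[3.6,4.2],\qquad \sigma_4\in[2.9,3].
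\]
For $i=3,4,5$ this gives $|\rho-\sigma_i\varpi_i|\le4$. So the $j$th coordinate of $(\rho-\sigma_i\varpi_i)^+$ is at most $4|\varpi_j|\le b_j$. For $i=2$, both $\rho-5\varpi_2$ and $\rho-6\varpi_2$ are conjugate to $\varpi_1+\varpi_4+\varpi_6=(4,5,7,10,7,4)\le b$, and we use the convexity of $E_2$. In all cases $E_i(\sigma_i)\le E_1(\sigma_1)$, which proves (b).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}
We shall find a Banach space of functions on $Y$ that contains the constants and has continuous point evaluations. It will have the following property: for some $C'$ and every $L\ge2$, there is a finite set $B$ with
\begin{equation}\label{eq:norms}
\|1_{Y\setminus B}M^L\|\le L^{C'}q^{(h_\infty+\eta/2)L},\qquad \|1_BM^L\|\le q^{C'L}.
\end{equation}
This suffices. Indeed, the weight in question is a sum of at most $2^n$ products of these two operators, applied to the function $1$ and evaluated at $x$. The second operator occurs at most $\delta n$ times in each product. Take $L$ large and then $\delta$ small.

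In case (a) of Lemma~\ref{lem:cases}, take the space of Lemma~\ref{lem:local}(2) and $B=Y\setminus\bigcup_i\Omega_i$.

In case (b), put $y=\sum_i\sigma_i^{-1}\alpha_i^\vee$. After a small change of the $\sigma_i$, we may assume $\alpha_i(y)>0$ and $E_i(\sigma_i)\le h_\infty+\eta/2$ for all $i$. Put $f=\max_i\sigma_i\varphi_i$. This is a nonnegative, proper, $W$-invariant Lipschitz function. Take the sup norm with weight $q^{-f(x-o)}$. The second bound in \eqref{eq:norms} is clear.

Suppose that $i$ attains the maximum in $f$ at the end of a path of duration $L$ from $\xi=x-o$. Then $\sigma_i\varphi_i(\xi)\ge f(\xi)-O(L)$. We have $\xi^+=\sum_j\varphi_j(\xi)\alpha_j^\vee$, with $\varphi_j(\xi)\le f(\xi)/\sigma_j$, and $\alpha_i(\alpha_j^\vee)\le0$ for $j\ne i$. Hence
\[
\alpha_i(\xi^+)\ge f(\xi)\,\alpha_i(y)-O(L).
\]
So $x\in\Omega_i$, provided that $x$ lies outside a suitable finite set $B$. Summing Lemma~\ref{lem:local}(1) over these $i$ gives the first bound. \qed

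\section{Divergent trajectories}\label{sec:lower}

In this section, we construct divergent trajectories and complete the proofs of Theorems~\ref{A} and \ref{B}. Let $\Div$ be the set of $u\in U(\cO)$ such that $a^ku\Gamma\to\infty$. Let $\Div^{\rm av}$ be the set of $u$ whose trajectory visits every compact set with asymptotic frequency zero.

\begin{theorem}\label{thm:div}
Both $\Div$ and $\Div^{\rm av}$ have Hausdorff and packing dimension $h_\infty$.
\end{theorem}

\subsection{Dilating and sliding}
For a positive integer $R\equiv1\pmod D$, put $\cD_R=R(Y_0-o)$. Then $\cD_R\subset Y_0-o$, and so $\cD_{RR'}\subset\cD_R$ whenever $R'$ is another such integer.

\begin{lemma}\label{lem:dilate}
If $\xi(\tau)$ is a path, then so is $R\,\xi(\tau/R)$. Any two points of $\cD_R$ are joined by a path on which $|\xi|\ge c_0R$.
\end{lemma}

\begin{proof}
The dilated function starts in $Y-o$ and has velocity $\lambda$. It jumps by $s_\beta$ at points where $\beta$ is a positive multiple of $R$. So it is a path. The second assertion follows from Lemma~\ref{lem:rec} and \eqref{eq:c0}.
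\end{proof}

\begin{lemma}\label{lem:slide}
Let $p\in W\varpi_i$, $\xi\in Y-o$ and $\eta>0$. There is an $n\ge1$, with $\Delta:=n(p,\lambda)/|p|^2\in D\Z$, such that the following holds for all large $H\in D\Z$. There is a family of paths of duration $n$ from $\xi+Hp$ to $\xi+(H+\Delta)p$, of total weight at least $q^{(e(p)-\eta)n}$. Along them the inner product with $p$ is an affine function of time.
\end{lemma}

\begin{proof}
Consider the chain of $\Phi_p$-paths. By Lemma~\ref{lem:rec}, the sum over $n$ of the $n$-step return probabilities of $\xi$ diverges. So one of them is at least $q^{-\eta n}$. This gives finitely many $\Phi_p$-paths of duration $n$, of total weight at least $q^{(h_p-\eta)n}$, with displacement in $\Z Dp$. Their jumps are orthogonal to $p$, so the displacement is $\Delta p$.

Translate them by $Hp$ and regard them as paths for $\Phi$. For large $H$, every $\beta\in\Phi_\lambda$ with $\beta(p)<0$ is negative along them. These roots contribute the additional factor $q^{(e(p)-h_p)n}$.
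\end{proof}

\subsection{Closed paths in the cusp}
Fix $i$ and a minimizer $\sigma$ of $E_i$ such that $E_i(\sigma)=h_\infty$. Call $p\in W\varpi_i$ \emph{optimal} if $e(p)+\sigma(p,\lambda)=h_\infty$.

\begin{lemma}\label{lem:opt}
Either some optimal $p$ satisfies $(p,\lambda)=0$, or there are optimal $p_+$ and $p_-=s_\beta p_+$ with
\[
(p_+,\lambda)>0>(p_-,\lambda),\qquad \beta\in\Phi_\lambda,\qquad \beta(p_+)>0 .
\]
\end{lemma}

\begin{proof}
Put $\nu=\rho-\sigma\varpi_i$. The elements $w$ maximizing $-(w\nu,\lambda)$ form a double coset $W_\lambda w_1W_\nu$ of the two stabilizers. For each of them $w\varpi_i$ is optimal, by \eqref{eq:e} and \eqref{eq:E}.

Since $\sigma$ minimizes $E_i$, the slopes $(w\varpi_i,\lambda)$ of the corresponding affine functions are neither all positive nor all negative. They are invariant under $W_\lambda$, so the same is true for $w\in w_1W_\nu$. The group $W_\nu$ is generated by reflections. Hence either some slope vanishes, or two slopes of opposite signs come from elements differing by one reflection $s_\beta$. Choose the sign of $\beta$ so that $\beta(p_+)>0$. Then $(p_+-p_-,\lambda)>0$ forces $\beta(\lambda)>0$.
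\end{proof}

\begin{proposition}\label{prop:loops}
Let $\eta>0$ and $R\equiv1\pmod D$. There is a family of closed paths, based at one point of $\cD_R$ and of one duration $n\ge1$, that has total weight at least $q^{(h_\infty-\eta)n}$ and satisfies $|\xi|\ge c_0R$ throughout.
\end{proposition}

\begin{proof}
In the first case of Lemma~\ref{lem:opt}, apply Lemma~\ref{lem:slide} to any $\xi\in\cD_R$, with $H\in RD\Z$ large. Here $\Delta=0$ and $e(p)=h_\infty$.

In the second case, take a path of duration $1$ from $Y_0-o$ with exactly one jump, at a $\beta$-moment. Dilate it to a path of duration $R$ from $\xi_+\in\cD_R$ to $\xi_-\in\cD_R$. For $0\le H'\in D\Z$, add $H'p_+$ before the jump and $H'p_-$ after it. Since $\beta(p_+)>0$, the result is a path $\pi_{H'}$ from $\xi_++H'p_+$ to $\xi_-+H'p_-$.

Apply Lemma~\ref{lem:slide} to $(p_\pm,\xi_\pm,\eta/2)$ to obtain $n_\pm$ and $\Delta_+>0>\Delta_-$. Fix a large $H\in RD\Z$. Choose positive integers $j_\pm$ with $j_+\Delta_++j_-\Delta_-=0$, and put $H'=H+j_+\Delta_+$. Form closed paths at $\xi_++Hp_+$ in four steps:
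\begin{enumerate}
\item slide $j_+$ times, up to $\xi_++H'p_+$;
\item follow $\pi_{H'}$;
\item slide $j_-$ times, down to $\xi_-+Hp_-$;
\item return along a fixed path given by Lemma~\ref{lem:dilate}.
\end{enumerate}
If $H$ is large enough, these paths satisfy $|\xi|\ge c_0R$.

Put $\tau_\pm=j_\pm n_\pm$. Then $\tau_+(p_+,\lambda)+\tau_-(p_-,\lambda)=0$, so optimality gives
\[
\tau_+e(p_+)+\tau_-e(p_-)=(\tau_++\tau_-)h_\infty.
\]
Every path has weight at least $1$. So the total weight is at least $q^{(h_\infty-\eta/2)(\tau_++\tau_-)}$. The duration exceeds $\tau_++\tau_-$ by an amount independent of $j_\pm$, and we take $j_\pm$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:div}}
Take $L,\delta,B$ from Proposition~\ref{prop:upper}. For each $n_0$, consider the $u$ that satisfy its condition on visits to $B$ for all $n\ge n_0$. By \eqref{eq:markov}, they form a set of upper box dimension at most $h_\infty+\eta$. These countably many sets cover $\Div^{\rm av}$, so $\dim_P\Div^{\rm av}\le h_\infty$.

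For the lower bound, apply Proposition~\ref{prop:loops} with $R_j=(D+1)^j$ and $\eta=1/j$. We obtain base points $\xi_j$ and durations $n_j$. Join $-o$ to $\xi_1$. By Lemma~\ref{lem:dilate}, join $\xi_j$ to $\xi_{j+1}$ by a path with $|\xi|\ge c_0R_j$, of duration $l_j$ say. Choose $m_j$ with $m_jn_j\ge j(l_j+n_{j+1})$. At stage $j$, run through $m_j$ arbitrary closed paths of the $j$th family, and then follow the connecting path. All the corresponding $u$ belong to $\Div$.

Define a probability measure on these $u$ by means of \eqref{eq:markov}. For each closed path, divide the mass of the current coset equally among the subcosets that realize a sequence of states from the family. Along a connecting path, keep a single subcoset. By the choice of $m_j$, the completed closed paths fill all but $o(k)$ of the first $k$ units of time. Every ball of diameter $q^{-k}$ therefore has mass at most $q^{-(h_\infty-o(1))k}$. The mass distribution principle gives $\dim_H\Div\ge h_\infty$. \qed

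\subsection{Singular matrices}
Let $G=\SL_{m+n}$ and $a=\operatorname{diag}(t^nI_m,t^{-m}I_n)$. Then $U$ consists of the matrices $u_A=\left(\begin{smallmatrix}I&A\\0&I\end{smallmatrix}\right)$. If $u_A$ has state $x$ at time $k$, the shortest nonzero vector of $a^ku_A\F_q[t]^{m+n}$ has norm $q^{\min_jx_j}$. Therefore
\begin{equation}\label{eq:dani}
\text{\eqref{eq:DI} has a nonzero solution}\iff q^{\min_jx_j}\le\epsilon .
\end{equation}
This condition is unchanged by adding a polynomial matrix to $A$. We may thus restrict to $A$ with entries in $\cO$, and such an $A$ is singular exactly when $u_A\in\Div$.

\begin{corollary}\label{cor:matrices}
Theorem~\ref{A} holds.
\end{corollary}

\begin{proof}
For $\SL_{m+n}$ we have $h=mn(m+n)$ and $\kappa=mn$, and $\beta(\lambda)=m+n$ on $\Phi_\lambda$. The dimension in the usual metric is $(h-\kappa)/(m+n)$.

For symmetric matrices take $G=\mathrm{Sp}_{2n}$ and $a=\operatorname{diag}(tI_n,t^{-1}I_n)$. By the Birkhoff decomposition, divergence for $G$ is equivalent to divergence for $\SL_{2n}$. Here $h=n(n+1)$, and $\beta(\lambda)=2$ on $\Phi_\lambda$. For a Levi subgroup $\mathrm{GL}_k\times\mathrm{Sp}_{2n-2k}$, the largest value of $h_p$ is $2\lfloor k^2/4\rfloor+(n-k)(n-k+1)$. This is maximal at $k=1$. So $h'=n(n-1)$ and $h_\infty=n^2$.
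\end{proof}

\section{Dirichlet improvable matrices}\label{sec:exact}

In this section, we compute the Green functions of the chain. We deduce the dimension of the set of trajectories that eventually avoid a given finite set of states.

\subsection{The Green functions}
Define $\cP:Y\to\Z$ by the power series expansion
\[
\sum_{\gamma\in Y}\cP(\gamma)e^\gamma=\prod_{\beta\in\Phi^+}\frac{1-e^{\beta^\vee}}{1-qe^{\beta^\vee}} .
\]
For regular $\xi$, put $\ell^-(\xi)=\sum_{\beta\in\Phi^+}\max(0,-\lfloor\beta(\xi)\rfloor)$. We normalize the matrices of Lemma~\ref{lem:wall} by
\[
\tM_{z,z'}(x,x')=M_{z,z'}(x,x')\,q^{\ell^-(x'-z')-\ell^-(x-z)} .
\]
They remain multiplicative and invariant under translation by $Y$. A wall crossing without a jump now has weight $1$, and a jump lowers the index in the dominance order. So these matrices are unitriangular for that order, whose intervals are finite.

Fix $x$ and $x'$. Both the intermediate indices and the sizes of the jumps are then bounded. So only finitely many walls can carry a jump that contributes to the entry $(x,x')$. This entry therefore stabilizes as $z$ goes deep into the dominant chamber, and also as $z'$ goes deep into the antidominant chamber. Denote the limits by $\tM_{\infty,z'}$, $\tM_{z,-\infty}$ and $\tM_{\infty,-\infty}$.

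\begin{lemma}\label{lem:scatter}
We have $\tM_{\infty,-\infty}(x,x')=q^{\rho(x-x')}\cP(x-x')$.
\end{lemma}

\begin{proof}
Let $\rho^\vee$ be the half sum of the positive coroots. Move the level along a generic line $z_0-\tau\rho^\vee$, chosen so that the numbers $\beta(z_0)/\beta(\rho^\vee)$, $\beta\in\Phi^+$, are very far apart. The finitely many relevant walls are then crossed one root at a time. While those of $\beta$ are crossed, every other positive root is large in absolute value on $\xi$, the index minus the level. So jumps do not alter its sign.

Consider a jump $\xi\mapsto\xi-k\beta^\vee$. Let $\Theta$ be the set of positive roots that are negative on $\xi$. The jump increases $\ell^-$ by $k+k\sum_{\gamma\in\Theta}\gamma(\beta^\vee)$. The roots positive on $\xi$ form a positive system with half sum $\rho-\sum_{\gamma\in\Theta}\gamma$. Since $s_\beta$ permutes its members other than $\beta$, this half sum equals $1$ on $\beta^\vee$. Hence the normalized weight of the jump is $(q-1)q^{k\rho(\beta^\vee)}$.

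For a fixed $\beta$, every finite sequence of positive integers occurs exactly once as the sequence of jump sizes. With $y=q^{\rho(\beta^\vee)}e^{\beta^\vee}$, the root $\beta$ thus contributes the generating function
\[
\Big(1-(q-1)\frac y{1-y}\Big)^{-1}=\frac{1-y}{1-qy}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:green}
The rows of $\tM_{\infty,o}^{-1}$ and the columns of $\tM_{o,-\infty}^{-1}$ have finite support. For $k\ge0$,
\begin{equation}\label{eq:green}
M^k(x,y)=q^{\ell^-(x-o)-\ell^-(y-o)}\sum_{\mu,\nu}\tM_{\infty,o}^{-1}(x,\mu)\,q^{\rho(\gamma)}\cP(\gamma)\,\tM_{o,-\infty}^{-1}(\nu,y),
\end{equation}
where $\gamma=\mu-\nu+k\lambda$. In particular, $M^k(0,0)=q^{kh/2}\cP(k\lambda)$. Each series $\sum_kM^k(x,y)\zeta^k$ belongs to $\Q(\zeta)$.
\end{proposition}

\begin{proof}
A jump of size $l=\beta(x)-j\ge1$ at the wall $\{\beta=j\}$ satisfies
\[
|x-l\beta^\vee-o|^2-|x-o|^2=l\,|\beta^\vee|^2\,(\beta(o)-j).
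\]
So jumps made before the level $o$ move the index closer to $o$, and later jumps move it away. Balls about $o$ contain finitely many lattice points, which gives the finiteness assertions. As $0$ is the lattice point nearest to $o$, row $0$ of $\tM_{\infty,o}^{-1}$ and column $0$ of $\tM_{o,-\infty}^{-1}$ are unit vectors.

Formula \eqref{eq:green} now follows from Lemma~\ref{lem:scatter}, translation invariance, and
\[
\tM_{\infty,-\infty}=\tM_{\infty,o}\,\tM_{o,o-k\lambda}\,\tM_{o-k\lambda,-\infty}.
\]

For rationality, expand the numerator in the definition of $\cP$. Our series becomes a finite $\Q$-linear combination of sums
\[
\sum\zeta^k\prod_{\beta\in\Phi^+}q^{(1+\rho(\beta^\vee))n_\beta}.
\]
Each sum runs over the nonnegative integer solutions $(k,(n_\beta))$ of an equation $\sum_\beta n_\beta\beta^\vee=\gamma_0+k\lambda$. These solutions form a finitely generated module over the finitely generated monoid of homogeneous solutions. Every nonzero homogeneous solution has $k>0$. So each sum is a well-defined specialization of a multigraded Hilbert series, and it is rational by the Hilbert--Serre theorem.
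\end{proof}

\subsection{Avoiding finitely many states}
Let $F\subset Y_0$ be finite and nonempty. Let $\mathcal A_F$ be the set of $u\in U(\cO)$ whose state lies in $F$ only finitely often. Put
\[
\cG_F(\zeta)=\Big(\sum_{k\ge0}M^k(x,y)\zeta^k\Big)_{x,y\in F}.
\]

\begin{theorem}\label{thm:exact}
We have $\dim_H\mathcal A_F=\dim_P\mathcal A_F=\log_q\varrho$, where $\varrho^{-1}$ is the least modulus of a pole of $\cG_F(\zeta)^{-1}$. In particular, $\varrho$ is algebraic.
\end{theorem}

\begin{proof}
Let $M_F$ be the restriction of $M$ to $Y_0\setminus F$. We define
\[
\varrho=\sup_{x\in Y_0\setminus F,\ k\ge1}M_F^k(x,x)^{1/k}.
\]
Every $x\in Y_0$ is accessible from $0$. Repeating closed walks at $x$ and applying the mass distribution principle gives $\dim_H\mathcal A_F\ge\log_q\varrho$. By Proposition~\ref{prop:loops}, we have $\varrho\ge q^{h_\infty}$. We claim that, for every $x\in Y_0\setminus F$,
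\begin{equation}\label{eq:survive}
\limsup_k\Big(\sum_yM_F^k(x,y)\Big)^{1/k}\le\varrho .
\end{equation}

Given $\eta>0$, take $B$ from Proposition~\ref{prop:upper}. Cut a walk that avoids $F$ at its first visit to $B$, then at its last visit to that same state, then at its next visit to $B$, and so on. This yields at most $|B|$ closed walks, and at most $|B|+1$ further walks. Each of the latter starts in $B\cup\{x\}$, and its interior avoids $B$.

The closed walks of length $l$ at a given state have total weight at most $\varrho^l$. The further walks of length $l$ have total weight $O(q^{(h_\infty+\eta)l})$, by Proposition~\ref{prop:upper} applied after their first step. There are only polynomially many choices of lengths. As $\eta$ is arbitrary, \eqref{eq:survive} follows. Hence $\mathcal A_F$ is a countable union of sets of upper box dimension at most $\log_q\varrho$.

Finally, the entries of $1-\cG_F(\zeta)^{-1}$ are the generating functions of the walks of positive length from $F$ to $F$ whose interior avoids $F$. By \eqref{eq:survive}, they converge for $|\zeta|<\varrho^{-1}$. By Lemma~\ref{lem:rec}, every $x\in Y_0\setminus F$ lies on such a walk, and closed walks at $x$ can be inserted into it. So the radius of convergence of this matrix is exactly $\varrho^{-1}$. Its entries lie in $\Q(\zeta)$ by Proposition~\ref{prop:green}, and the theorem follows.
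\end{proof}

\begin{corollary}\label{cor:DI}
Theorem~\ref{C} holds, with the matrix $\cG_F$ for $G=\SL_{m+n}$ and
\[
F=\{x\in Y\mid q^{\min_jx_j}>\epsilon\}.
\]
\end{corollary}

\begin{proof}
The general assertion follows from \eqref{eq:dani} and Theorem~\ref{thm:exact}.

Let $(m,n)=(d,1)$ and $\epsilon=q^{-1}$. Then $F=\{0\}$ and $h=d(d+1)$. The number $\cP(k\lambda)$ is the coefficient of $(x_1\cdots x_d)^k$ in
\[
\prod_{i=1}^d\frac{1-x_i}{1-qx_i}\cdot\Pi,\qquad\text{where }\ \Pi=\prod_{i<j}\frac{1-x_i/x_j}{1-qx_i/x_j}.
\]
The Cauchy identity and the principal specialization of Hall--Littlewood polynomials \cite[III.(4.4) and III.2, Example~1]{Mac} give
\[
\prod_{i=1}^d\frac{1-x_i}{1-qx_i}=\sum_\mu q^{\sum_ii\mu_i}\prod_{i:\,\mu_i>0}(1-q^{-i})\;P_\mu(x;q).
\]

The coefficient of $(x_1\cdots x_d)^k=P_{(k^d)}$ in $P_\mu\Pi$ is $1$ for $\mu=(k^d)$, and $0$ otherwise. Indeed, it is a polynomial in $q$. For $|q|<1$, symmetrizing $\Pi$ gives a multiple of the weight on the torus for which the $P_\mu$ are orthogonal \cite[VI.9]{Mac}. Moreover, $\Pi$ has constant term $1$.

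Put $c=\prod_{i=1}^d(1-q^{-i})$. For $k\ge1$ we obtain $\cP(k\lambda)=c\,q^{kh/2}$, and so $M^k(0,0)=c\,q^{kh}$. Hence
\[
\cG_F(\zeta)^{-1}=\frac{1-q^h\zeta}{1-(1-c)q^h\zeta},\qquad \varrho=(1-c)q^h .\qedhere
\]
\end{proof}

\begin{remark}
Dirichlet improvability is often defined instead by asking that $\|Ab+b'\|<\epsilon S^{-n/m}$, $0<\|b\|\le S$, be solvable for all large real $S$. Theorem~\ref{thm:exact} covers this version too, with $G=\mathrm{PGL}_{m+n}$ and $a=\operatorname{diag}(tI_m,I_n)$. The requirement becomes the solvability of $\|Ab+b'\|\le q^{-l_j}$, $0<\|b\|\le q^j$, for all large $j$, where $l_j=\lceil(j+1)n/m-\log_q\epsilon\rceil$. This excludes finitely many states at time $j+l_j$. The excluded sets repeat in time with period $(m+n)/\gcd(m,n)$, and the state determines the time modulo this period.
\end{remark}

\end{document}
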